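\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\de}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}{\mathrm{flat}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The antiferromagnetic XY model: a short proof of the vortex limit]{The antiferromagnetic XY model on the triangular lattice: a short proof of the vortex limit}
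\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$\Gamma$-convergence, Frustrated spin systems, Vortices, Plancherel's theorem.}
\subjclass[2020]{49J45, 82B20, 82D40, 35Q56}

\begin{abstract}
Bach, Cicalese, Kreutz, and Orlando computed the $\Gamma$-limit of the antiferromagnetic XY model on the triangular lattice at the energy scale of finitely many vortices. We give a short and self-contained proof of their theorem. By Plancherel's theorem, the energy controls the square of the vorticity enclosed by a circle, averaged over all centres and radii. Since the enclosed vorticity is an integer, this one estimate yields both compactness and the sharp lower bound. No ball construction and no result on the ferromagnetic XY model or on the Ginzburg--Landau functional is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In an antiferromagnet, neighbouring spins prefer to point in opposite directions. Three mutually neighbouring spins cannot all do so, and this makes the antiferromagnetic XY model on the triangular lattice a basic example of geometric frustration~\cite{LJNL,MS}. The model has two kinds of defects: walls, across which the handedness of the spin pattern changes, and vortices. This paper concerns the continuum limit of the vortices.

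Let $\L_\e$ be the triangular lattice of spacing $\e$, and let $\Omega\subset\R^2$ be a bounded open set. The lattice splits into three sublattices $\L^1_\e,\L^2_\e,\L^3_\e$, and every elementary triangle $T$ has one vertex in each. Given a spin field $u\colon\L_\e\to\S^1$, write $u_1,u_2,u_3$ for its values at these three vertices. Once normalized and measured from its minimum, the energy is
\begin{equation*}
E_\e(u,\Omega):=\e^2\sum_{T\subset\Omega}|u_1+u_2+u_3|^2 .
\end{equation*}
We regard spins as complex numbers and set $\omega:=\exp(2\pi\iota/3)$, where $\iota$ is the imaginary unit. A triangle has zero energy exactly when $(u_1,u_2,u_3)$ is a rotation of $(1,\omega,\omega^2)$ or of $(1,\omega^2,\omega)$. The \emph{chirality}
\begin{equation}\label{def:chi}
\chi(u,T):=\frac{2}{3\sqrt3}\,(u_1\times u_2+u_2\times u_3+u_3\times u_1)\in[-1,1]
\end{equation}
equals $1$ in the first case and $-1$ in the second. It defines a piecewise constant function $\chi(u)$ on the plane.

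Bach, Cicalese, Kreutz, and Orlando showed in~\cite{BCKO1} that a wall between the two chiralities costs an energy of order $\e$. In~\cite{BCKO2} they treated energies of order $\e^2|\log\e|$, where a single chirality survives in the limit. When this chirality is $1$, they identified the order parameter as the \emph{auxiliary spin field}
\begin{equation}\label{def:v}
v:=\omega^{1-k}u\quad\text{on }\L^k_\e\,,\qquad k=1,2,3\,,
\end{equation}
which is constant for the ground states of chirality $1$. The vortices of $u$ are recorded by the discrete vorticity $\mu_v$, and they converge in the flat norm; see~\eqref{def:mu} and~\eqref{def:flat} for the definitions. The following is their main result~\cite[Theorem~1.1]{BCKO2}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be open, bounded, and connected. For spin fields $u_\e\colon\L_\e\to\S^1$, denote by $v_\e$ the auxiliary spin fields given by~\eqref{def:v}. Let $X(\Omega)$ be the set of finite sums $\sum_{h=1}^Nd_h\delta_{x_h}$ with $d_h\in\Z$ and $x_h\in\Omega$.
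\begin{enumerate}[label=\roman*)]
\item {\em (Compactness)} If $E_\e(u_\e,\Omega)\le C\e^2|\log\e|$, then $\chi(u_\e)$ has a subsequence that converges in $L^1(\Omega)$ to the constant $1$ or to the constant $-1$. If moreover $\chi(u_\e)\to1$, then there are $\mu\in X(\Omega)$ and a subsequence along which $\|\mu_{v_\e}-\mu\|_{\fl,U}\to0$ for every open set $U\subset\subset\Omega$.
\item {\em ($\liminf$ inequality)} If $\chi(u_\e)\to1$ in $L^1(\Omega)$, $\mu\in X(\Omega)$, and $\|\mu_{v_\e}-\mu\|_{\fl,U}\to0$ for every open set $U\subset\subset\Omega$, then
\begin{equation*}
\liminf_{\e\to0}\frac{E_\e(u_\e,\Omega)}{\e^2|\log\e|}\ge2\sqrt3\,\pi\,|\mu|(\Omega)\,.
\end{equation*}
\item {\em ($\limsup$ inequality)} For each $\mu\in X(\Omega)$ there are spin fields $u_\e$ with $\chi(u_\e)\to1$ in $L^1(\Omega)$, $\|\mu_{v_\e}-\mu\|_{\fl,\Omega}\to0$, and
\begin{equation*}
\limsup_{\e\to0}\frac{E_\e(u_\e,\Omega)}{\e^2|\log\e|}\le2\sqrt3\,\pi\,|\mu|(\Omega)\,.
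\end{equation*}
\end{enumerate}
\end{theorem}

For the ferromagnetic XY model, the corresponding theorem is due to Alicandro and Cicalese~\cite{AC} on the square lattice; see~\cite{DL} for the triangular lattice. It rests on the theory of the Ginzburg--Landau functional~\cite{JS,ABO}, whose lower bounds come from the ball construction of Jerrard~\cite{Jer} and Sandier~\cite{San}. Theorem~\ref{thm:main} does not follow by applying that theorem to $v_\e$. An island of chirality $-1$ pays only for its perimeter, so it may contain a number of triangles of order $|\log\e|^2$, and $v_\e$ has vorticity $\pm1$ in each of them. The proof in~\cite{BCKO2}, the only one known to us, overcomes this with an adapted ball construction, an extension lemma for discrete spin fields that removes neutral clusters of vortices, a second $\Gamma$-limit at the scale $\e^2$, and a separation of scales among the remaining vortices.

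Our proof needs none of these steps. Instead of selecting a family of circles around the vortices, we use all circles at once. For a vector field $g$ in the plane, Plancherel's theorem gives
\begin{equation}\label{intro:circles}
\int_0^\infty\!\!\int_{\R^2}\Big|\int_{\de B_r(x)}g\cdot\tau\d\H^1\Big|^2\d x\,\frac{\mathrm{d}r}{r^3}\le2\pi^2\int_{\R^2}|g|^2\d x\,.
\end{equation}
We take for $g$ the gradient of the phase of $v_\e$ on the triangles where $v_\e$ is nearly constant, and zero on the other triangles. These are so few that most circles of radius $r\ge\e|\log\e|^4$ miss them all. On such a circle the circulation of $g$ equals $2\pi\mu_{v_\e}(B_r(x))$. As $d^2\ge|d|$ for integers~$d$, the left-hand side of~\eqref{intro:circles} controls the $L^1$ norms of the mollified vorticities
\begin{equation*}
x\mapsto\frac{\mu_{v_\e}(B_r(x))}{\pi r^2}\,,
\end{equation*}
integrated against $\mathrm{d}r/r$ over a range of logarithmic length $(1-o(1))|\log\e|$. For one of these radii the $L^1$ norm is therefore bounded, with the optimal constant. Weak$^*$ compactness and lower semicontinuity of the mass then give {\em i)} and {\em ii)} together. For {\em iii)} we use the usual product of vortices. Centring them at barycentres of triangles makes the discrete vorticity exactly computable.

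Several of the ideas have earlier sources. The auxiliary field, the comparison of the energy with that of $v$ near a ground state, and the isoperimetric count of the triangles of the wrong chirality come from~\cite{BCKO2}; we prove the versions we need in Section~\ref{sec:prelim}. Inequality~\eqref{intro:circles} is a planar form of the representation of the Coulomb energy through the charges contained in balls, due to Fefferman and de la Llave~\cite{FdlL} and extended to other kernels by Hainzl and Seiringer~\cite{HS}. Fourier estimates averaged over translates and dilates of a disc are classical in discrepancy theory~\cite{Beck}. Averaging over the position of a grid is used for Jacobians in~\cite{ABO}, and the inequality $d^2\ge|d|$ also underlies the ball construction. Our contribution is to combine~\eqref{intro:circles} with the integrality of the vorticity, a combination that we have not found in the literature on vortices.

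Beyond elementary analysis and Plancherel's theorem, we use only the compactness theorem for $BV$ functions and the relative isoperimetric inequality in a disc.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection*{Basic notation}
We write $B_r(x)$ for an open disc, $|A|$ for the Lebesgue measure of $A$, $\one_A$ for its characteristic function, and $x^\perp:=(-x_2,x_1)$. Boundaries are oriented counterclockwise, with unit tangent $\tau$. The set $\Omega$ is as in Theorem~\ref{thm:main}, and $U$, $U'$ are open sets. We abbreviate
\begin{equation*}
\lambda=\lambda_\e:=|\log\e|\,.
\end{equation*}
Estimates that involve $\e$ are meant for $\e$ small enough. The constants $c,C>0$ may depend on $\Omega$, $U$, $U'$, and the constants in the hypotheses, but not on $\e$.

\subsection*{Triangular lattice}
Let $\hat e_1:=(1,0)$ and $\hat e_2:=\frac12(1,\sqrt3)$. The lattice $\L_\e$ consists of the points $\e(m\hat e_1+n\hat e_2)$ with $m,n\in\Z$, and the sublattice $\L_\e^k$ of those with $m-n\equiv k-1$ modulo~$3$. By a \emph{triangle} we mean a closed equilateral triangle of side $\e$ with vertices in $\L_\e$. Its area is $\sqrt3\e^2/4$, and its vertex in $\L^k_\e$ is called $a_k$. The family of triangles contained in $\Omega$ is $\T_\e(\Omega)$. With $u_k:=u(a_k)$ we set
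\begin{equation*}
W(u,T):=|u_1+u_2+u_3|^2,\qquad\text{so that}\qquad \e^{-2}E_\e(u,\Omega)=\sum_{T\in\T_\e(\Omega)}W(u,T)\,.
\end{equation*}

\subsection*{Chirality}
At the energy scale of vortices, one of the two chiralities occupies very few triangles.

\begin{lemma}\label{lem:chirality}
Assume that $E_\e(u_\e,\Omega)\le C\e^2\lambda$. Then a subsequence of $\chi(u_\e)$ converges in $L^1(\Omega)$ to $1$ or to $-1$. If $\chi(u_\e)\to1$ in $L^1(\Omega)$ and $U\subset\subset\Omega$, then at most $C\lambda^2$ of the triangles that meet $U$ satisfy $\chi(u_\e,T)\le0$.
\end{lemma}

\begin{proof}
Let two triangles $T$ and $T'$ share an edge. The two vertices off this edge belong to the same sublattice. If $W(u,T)=W(u,T')=0$, they carry the same spin, and so $\chi(u,T)=\chi(u,T')\in\{-1,1\}$. By compactness of $(\S^1)^4$ it follows that
\begin{equation*}
\chi(u,T)\le0\le\chi(u,T')\quad\implies\quad W(u,T)+W(u,T')\ge c\,.
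\end{equation*}
Let $N_\e$ be the union of the triangles with $\chi(u_\e,T)\le0$. Each edge in $\de N_\e$ separates a pair as above, and each triangle has three edges. Hence
\begin{equation}\label{eq:perimeter}
\H^1(\de N_\e\cap U)\le C\e\lambda\qquad\text{for every }U\subset\subset\Omega\,.
\end{equation}
A bounded sequence in $BV_{\rm loc}$ is precompact in $L^1_{\rm loc}$~\cite[Theorem~3.23]{AFP}. Thus a subsequence of $\one_{N_\e}$ converges in $L^1_{\rm loc}(\Omega)$ to a characteristic function, whose gradient vanishes by~\eqref{eq:perimeter}. Since $\Omega$ is connected, the limit is $0$ or $1$. Since $\Omega$ is bounded, the convergence holds in $L^1(\Omega)$.

For each $\delta\in(0,1)$, the function $W$ has a positive minimum on the compact set of triples with $|\chi|\le1-\delta$. The energy bound therefore gives $|\chi(u_\e)|\to1$ in measure on every $U\subset\subset\Omega$, whence
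\begin{equation*}
\chi(u_\e)-(1-2\cdot\one_{N_\e})\to0\quad\text{in }L^1(\Omega)\,.
\end{equation*}
This proves the first claim, and shows that $|N_\e\cap\Omega|\to0$ if $\chi(u_\e)\to1$. In that case, for every disc $D\subset\subset\Omega$ the relative isoperimetric inequality~\cite[Section~3.4]{AFP} and~\eqref{eq:perimeter} give
\begin{equation*}
|N_\e\cap D|=\min\{|N_\e\cap D|,|D\setminus N_\e|\}\le C\,\H^1(\de N_\e\cap D)^2\le C\e^2\lambda^2 .
\end{equation*}
Finitely many such discs cover a neighbourhood of $\overline U$. Dividing by the area of a triangle, we obtain the second claim.
\end{proof}

\subsection*{Auxiliary spin field}
Let $v\colon\L_\e\to\S^1$. For neighbouring lattice points $a,b$, let $\alpha_v(a,b)\in[-\pi,\pi]$ be the angle defined by
\begin{equation*}
v(b)=\exp(\iota\alpha_v(a,b))\,v(a)\,,\qquad\alpha_v(b,a)=-\alpha_v(a,b)\,.
\end{equation*}
When $v(b)=-v(a)$ a sign has to be chosen. Everything below holds for any such choice, in particular for the one in~\cite{BCKO2}. In a triangle $T$ we write $\alpha_{jk}:=\alpha_v(a_j,a_k)$ and
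\begin{equation*}
Q(v,T):=\tfrac12\big(\alpha_{12}^2+\alpha_{23}^2+\alpha_{31}^2\big)\,.
\end{equation*}
This is a continuous function of the three spins. The sum $\alpha_{12}+\alpha_{23}+\alpha_{31}$ belongs to $2\pi\Z$, so it vanishes if $Q(v,T)\le1$.

\begin{lemma}\label{lem:triangle}
Let $u$ and $v$ be related by~\eqref{def:v}, and write $W=W(u,T)$ and $Q=Q(v,T)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\alpha_{12}+\alpha_{23}+\alpha_{31}=0$, then $|\sqrt W-\sqrt Q\,|\le Q$.
\item If $\chi(u,T)\ge0$, then $Q\le CW$ with a universal constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $s:=\alpha_{12}$ and $t:=\alpha_{13}$, so that $\alpha_{23}=t-s$. Then
\begin{equation*}
Q=s^2-st+t^2=|\omega s+\omega^2t|^2,\qquad W=|1+\omega\exp(\iota s)+\omega^2\exp(\iota t)|^2 .
\end{equation*}
Since $1+\omega+\omega^2=0$ and $|\exp(\iota s)-1-\iota s|\le s^2/2$, we get $|\sqrt W-\sqrt Q\,|\le(s^2+t^2)/2\le Q$.

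(b) If $Q\le\frac14$, then (a) gives $Q\le4W$. The triples with $\chi\ge0$ and $Q\ge\frac14$ form a compact set. On it $W$ does not vanish, because a zero of $W$ with $\chi\ge0$ has $Q=0$. Thus $W\ge c$ on this set, while $Q\le3\pi^2/2$.
\end{proof}

We call a triangle $T$ \emph{good} for $v_\e$ if $Q(v_\e,T)\le1/\lambda$, and \emph{bad} otherwise. The family of good triangles contained in $\Omega$ is denoted by $\G_\e$. The next lemma contains all that the proofs of compactness and of the lower bound for the vortices use about the antiferromagnetic energy.

\begin{lemma}\label{lem:good}
Assume that $E_\e(u_\e,\Omega)\le C\e^2\lambda$ and $\chi(u_\e)\to1$ in $L^1(\Omega)$. Then
\begin{equation}\label{eq:good}
\sum_{T\in\G_\e}Q(v_\e,T)\le(1-\lambda^{-1/2})^{-2}\,\e^{-2}E_\e(u_\e,\Omega)\,,
\end{equation}
and for every $U\subset\subset\Omega$
\begin{equation}\label{eq:bad}
\#\{T\text{ bad}:T\cap U\neq\emptyset\}\le C\lambda^2 .
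\end{equation}
\end{lemma}

\begin{proof}
In a good triangle, Lemma~\ref{lem:triangle}(a) gives $\sqrt W\ge(1-\lambda^{-1/2})\sqrt Q$, and~\eqref{eq:good} follows. In a bad triangle with $\chi>0$, Lemma~\ref{lem:triangle}(b) gives $W\ge c/\lambda$, so $\Omega$ contains at most $C\lambda^2$ such triangles. Those with $\chi\le0$ are counted in Lemma~\ref{lem:chirality}.
\end{proof}

\section{Topological singularities}

\subsection*{Discrete vorticity}
If $T$ has vertices $a,a',a''$ in counterclockwise order and barycentre $b_T$, we set
\begin{equation}\label{def:mu}
\mu_v(T):=\frac{\alpha_v(a,a')+\alpha_v(a',a'')+\alpha_v(a'',a)}{2\pi}\in\{-1,0,1\}\,,\qquad\mu_v:=\sum_T\mu_v(T)\,\delta_{b_T}\,.
\end{equation}
Good triangles have no vorticity. Whenever $\mu_v(T)=0$, there is a unique vector $g_v(T)\in\R^2$, the \emph{phase gradient}, such that
\begin{equation*}
g_v(T)\cdot(b-a)=\alpha_v(a,b)\qquad\text{for every edge }[a,b]\text{ of }T\,.
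\end{equation*}
The squares of the components of a vector $g$ in the three lattice directions add up to $\frac32|g|^2$. Hence
\begin{equation}\label{eq:Q}
Q(v,T)=\tfrac34\e^2|g_v(T)|^2=\sqrt3\,|T|\,|g_v(T)|^2 .
\end{equation}

\begin{lemma}\label{lem:stokes}
Let $B$ be an open disc and let $g\colon\R^2\to\R^2$. Suppose that every triangle $T$ that meets $\de B$ satisfies $\mu_v(T)=0$ and $g=g_v(T)$ in the interior of $T$. Then
\begin{equation*}
\int_{\de B}g\cdot\tau\d\H^1=2\pi\mu_v(B)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $T$ be a triangle that meets $B$. The boundary of the convex set $T\cap B$ consists of arcs of $\de B$ and parts of edges. Along this boundary, integrate $g\cdot\tau$ on the arcs, and the constant $\alpha_v(a,b)/\e$ on a part of an edge run in the direction from $a$ to $b$. The result is $2\pi\mu_v(T\cap B)$. Indeed, if $T\subset B$ this is~\eqref{def:mu}. Otherwise $T$ meets $\de B$, so it has no vorticity, and we are integrating the constant vector $g_v(T)$ along a closed curve. Now sum over $T$. Each part of an edge occurs twice with opposite orientations, and only the integral over $\de B$ remains.
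\end{proof}

\subsection*{Flat convergence}
The flat norm of a measure $\nu$ in a bounded open set $U$ is
\begin{equation}\label{def:flat}
\|\nu\|_{\fl,U}:=\sup\Big\{\int\psi\d\nu:\psi\in C_c^\infty(U)\,,\ \|\psi\|_\infty\le1\,,\ \|\nabla\psi\|_\infty\le1\Big\}\,.
\end{equation}
Extended by zero, these test functions are $1$-Lipschitz in $\R^2$. By the Arzel\`a--Ascoli theorem they form a precompact subset of $C_0(U)$. Consequently, a sequence of measures with bounded mass that converges weakly$^*$ in $U$ also converges in the flat norm of $U$.

Integer weights are preserved by flat convergence, even if the masses of the approximating measures are unbounded.

\begin{lemma}\label{lem:integer}
Let $\mu$ be a finite signed measure in $\Omega$ such that $\|\mu_{v_\e}-\mu\|_{\fl,U}\to0$ for every $U\subset\subset\Omega$. Then $\mu\in X(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Omega_r:=\{x\in\Omega:\dist(x,\de\Omega)>r\}$ and fix $r>0$. If $\zeta\in C_c^\infty(\Omega_{2r})$ and $|\zeta|\le1$, then $\psi:=\zeta*\one_{B_r(0)}$ belongs to $C_c^\infty(\Omega_r)$, with $|\psi|\le\pi r^2$ and $|\nabla\psi|\le2\pi r$. By Fubini's theorem,
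\begin{equation*}
\int\zeta(x)\,(\mu_{v_\e}-\mu)(B_r(x))\d x=\int\psi\d(\mu_{v_\e}-\mu)\le(\pi r^2+2\pi r)\,\|\mu_{v_\e}-\mu\|_{\fl,\Omega_r}\,.
\end{equation*}
Taking the supremum over $\zeta$, we see that the integer-valued functions $\mu_{v_\e}(B_r(\cdot))$ converge to $\mu(B_r(\cdot))$ in $L^1(\Omega_{2r})$. Hence $\mu(B_r(x))\in\Z$ for a.e.\ $x\in\Omega_{2r}$.

Given $y\in\Omega$, choose such a point $x_r\in B_r(y)$ for each small $r$. Then $\mu(B_r(x_r))\to\mu(\{y\})$ as $r\to0$, so $\mu(\{y\})\in\Z$. In particular $\mu$ has finitely many atoms. Let $\nu$ be the nonatomic part of $\mu$. Then $\nu(B_r(x))$ is also an integer for a.e.\ $x\in\Omega_{2r}$, and $\sup_x|\nu|(B_r(x))<1$ for small~$r$. Thus $\nu(B_r(\cdot))=0$ a.e.\ in $\Omega_{2r}$. Since $\nu(B_r(\cdot))/(\pi r^2)\to\nu$ in the sense of distributions, we conclude that $\nu=0$.
\end{proof}

\section{Averaging over circles}

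We first prove inequality~\eqref{intro:circles}.

\begin{lemma}\label{lem:circles}
Let $g\colon\R^2\to\R^2$ be a bounded Borel function with compact support, and set $\Gamma_r(x):=\int_{\de B_r(x)}g\cdot\tau\d\H^1$. Then
\begin{equation*}
\int_0^\infty\!\!\int_{\R^2}\Gamma_r(x)^2\d x\,\frac{\mathrm{d}r}{r^3}\le2\pi^2\int_{\R^2}|g|^2\d x\,.
\end{equation*}
\end{lemma}

\begin{proof}
We use the Fourier transform $\widehat f(\xi):=\int f(x)\exp(-\iota x\cdot\xi)\d x$, taken componentwise for vector fields, so that $\|\widehat f\,\|_{L^2}^2=4\pi^2\|f\|_{L^2}^2$. The transform of $\one_{B_1(0)}$ is a real radial function $k(|\xi|)$, and
\begin{equation}\label{eq:k}
\int_0^\infty k(s)^2s\d s=\frac1{2\pi}\int_{\R^2}k(|\xi|)^2\d\xi=\frac{4\pi^2|B_1(0)|}{2\pi}=2\pi^2 .
\end{equation}
By Fubini's theorem and the divergence theorem,
\begin{equation*}
\widehat\Gamma_r(\xi)=\widehat g(\xi)\cdot\int_{\de B_r(0)}\exp(\iota y\cdot\xi)\,\tau(y)\d\H^1(y)=\iota\,r^2k(r|\xi|)\;\widehat g(\xi)\cdot\xi^\perp .
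\end{equation*}
For $\xi\ne0$, the substitution $s=r|\xi|$ and~\eqref{eq:k} give
\begin{equation*}
\int_0^\infty|\widehat\Gamma_r(\xi)|^2\,\frac{\mathrm{d}r}{r^3}\le|\widehat g(\xi)|^2\int_0^\infty k(r|\xi|)^2|\xi|^2r\d r=2\pi^2|\widehat g(\xi)|^2 .
\end{equation*}
It remains to integrate in $\xi$ and to apply Plancherel's theorem to both sides.
\end{proof}

The following proposition takes the place of the ball construction.

\begin{proposition}\label{prop:key}
Let $v_\e\colon\L_\e\to\S^1$ satisfy~\eqref{eq:bad} for every open set compactly contained in~$\Omega$. Then for every $U\subset\subset\Omega$ there are functions $f_\e\in L^1(U)$ such that $\|\mu_{v_\e}-f_\e\|_{\fl,U}\to0$ and
\begin{equation}\label{eq:key}
2\sqrt3\,\pi\,(\lambda-7\log\lambda)\,\|f_\e\|_{L^1(U)}\le\sum_{T\in\G_\e}Q(v_\e,T)+C\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix $U\subset\subset U'\subset\subset\Omega$. Only bad triangles carry vorticity, so~\eqref{eq:bad} gives
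\begin{equation}\label{eq:mass}
|\mu_{v_\e}|(U')\le C\lambda^2 .
\end{equation}
For $x\in U$ and $r\in I_\e:=[\e\lambda^4,\lambda^{-3}]$ we have $\overline{B_r(x)}\subset U'$, and we define
\begin{equation*}
f_{\e,r}(x):=\frac{\mu_{v_\e}(B_r(x))}{\pi r^2}\,.
\end{equation*}
Let $g$ be equal to $g_{v_\e}(T)$ in the interior of each $T\in\G_\e$ and to zero elsewhere, and let $\Gamma_r$ be as in Lemma~\ref{lem:circles}.

Let $S_r$ be the set of those $x\in U$ for which $\de B_r(x)$ meets a bad triangle. The centres of the circles of radius $r$ that meet a given triangle $T$ lie in the annulus $\{r-\e\le|x-b_T|\le r+\e\}$, which has area $4\pi r\e$. Hence $|S_r|\le C\lambda^2r\e$ by~\eqref{eq:bad}. If $x\in U\setminus S_r$, every triangle that meets $\de B_r(x)$ belongs to $\G_\e$. Since $\mu_{v_\e}(B_r(x))$ is an integer, Lemma~\ref{lem:stokes} then gives
\begin{equation*}
|\mu_{v_\e}(B_r(x))|\le\mu_{v_\e}(B_r(x))^2=\frac{\Gamma_r(x)^2}{4\pi^2}\,.
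\end{equation*}
Using this on $U\setminus S_r$ and~\eqref{eq:mass} on $S_r$, we find
\begin{equation*}
\|f_{\e,r}\|_{L^1(U)}\le\frac1{4\pi^3r^2}\int_{\R^2}\Gamma_r^2\d x+\frac{C\e\lambda^4}{r}\,.
\end{equation*}
We integrate over $I_\e$ against $\mathrm{d}r/r$. By Lemma~\ref{lem:circles} and~\eqref{eq:Q},
\begin{equation*}
\int_{I_\e}\|f_{\e,r}\|_{L^1(U)}\,\frac{\mathrm{d}r}{r}\le\frac1{2\pi}\int_{\R^2}|g|^2\d x+C=\frac1{2\sqrt3\,\pi}\sum_{T\in\G_\e}Q(v_\e,T)+C\,.
\end{equation*}
Since $\int_{I_\e}\mathrm{d}r/r=\lambda-7\log\lambda$, there is $r_\e\in I_\e$ such that $f_\e:=f_{\e,r_\e}$ satisfies~\eqref{eq:key}.

Finally, let $\psi$ be a test function in~\eqref{def:flat}, and let $\psi_\e(y)$ be its mean over $B_{r_\e}(y)$. Both functions vanish outside $U'$, and $|\psi-\psi_\e|\le r_\e\le\lambda^{-3}$. By Fubini's theorem and~\eqref{eq:mass},
\begin{equation*}
\int\psi\d\mu_{v_\e}-\int_U\psi f_\e\d x=\int(\psi-\psi_\e)\d\mu_{v_\e}\le\frac C\lambda\,.
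\end{equation*}
Thus $\|\mu_{v_\e}-f_\e\|_{\fl,U}\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}-{\normalfont\em i)} and {\normalfont\em ii)}}

The assertion on the chirality in {\em i)} is part of Lemma~\ref{lem:chirality}. Assume now that $\chi(u_\e)\to1$ in $L^1(\Omega)$ and that, along a subsequence,
\begin{equation}\label{eq:M}
\frac{E_\e(u_\e,\Omega)}{\e^2\lambda}\to M<+\infty\,.
\end{equation}
Let $U\subset\subset\Omega$. By Lemma~\ref{lem:good} we can apply Proposition~\ref{prop:key}, and~\eqref{eq:key} together with~\eqref{eq:good} gives
\begin{equation*}
2\sqrt3\,\pi\,\limsup_{\e\to0}\|f_\e\|_{L^1(U)}\le M\,.
\end{equation*}
Along a further subsequence, $f_\e$ converges weakly$^*$ in $U$, and hence in the flat norm of $U$, to a measure of mass at most $M/(2\sqrt3\pi)$. The measures $\mu_{v_\e}$ have the same flat limit. We exhaust $\Omega$ by an increasing sequence of such sets $U$ and take a diagonal subsequence. The limits agree on overlaps, since each is the distributional limit of $\mu_{v_\e}$. They therefore define a measure $\mu$ in $\Omega$ with
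\begin{equation}\label{eq:conclusion}
\|\mu_{v_\e}-\mu\|_{\fl,U}\to0\quad\text{for every }U\subset\subset\Omega\,,\qquad2\sqrt3\,\pi\,|\mu|(\Omega)\le M\,.
\end{equation}
By Lemma~\ref{lem:integer}, $\mu\in X(\Omega)$.

Under the assumptions of {\em i)}, some subsequence satisfies~\eqref{eq:M}, so {\em i)} is proved. In {\em ii)} we may suppose that the $\liminf$ is finite, and choose the subsequence in~\eqref{eq:M} so that $M$ equals this $\liminf$. By uniqueness of flat limits, the measure in~\eqref{eq:conclusion} is the given one, and {\em ii)} follows.\qed

\begin{remark}
The same argument gives compactness and the lower bound for the ferromagnetic XY model on the triangular lattice. There the energy of a triangle is $\frac12\e^2\sum_{j<k}|v(a_j)-v(a_k)|^2$. It is at least $4\pi^{-2}\e^2Q$ in every triangle, and at least $(1-o(1))\e^2Q$ in good ones, so the analogue of Lemma~\ref{lem:good} is immediate.
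\end{remark}

\section{Proof of Theorem~\ref{thm:main}-{\normalfont\em iii)}}

In this section constants may depend on $\mu$. If $\mu=0$ we take $v_\e\equiv1$. Otherwise let $n:=|\mu|(\Omega)$ and write $\mu=\sum_{\ell=1}^n\sigma_\ell\delta_{y_\ell}$, where $\sigma_\ell\in\{-1,1\}$ and the points $y_\ell\in\Omega$ may be repeated. Let $z_\ell$ be a barycentre of a triangle at distance at most $\e$ from $y_\ell+2\ell\hat e_1/\lambda$. For small $\e$,
\begin{equation}\label{eq:points}
z_\ell\in\Omega\,,\qquad|z_\ell-y_\ell|\le C/\lambda\,,\qquad|z_\ell-z_m|\ge1/\lambda\quad\text{for }\ell\ne m\,.
\end{equation}
Using complex multiplication, we define
\begin{equation*}
v_\e(x):=\prod_{\ell=1}^n\Big(\frac{x-z_\ell}{|x-z_\ell|}\Big)^{\sigma_\ell},\qquad u_\e:=\omega^{k-1}v_\e\quad\text{on }\L^k_\e\,.
\end{equation*}
Away from the points $z_\ell$, the gradient of any local phase of $v_\e$ is
\begin{equation*}
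w:=\sum_{\ell=1}^n\sigma_\ell w_\ell\,,\qquad w_\ell(x):=\frac{(x-z_\ell)^\perp}{|x-z_\ell|^2}\,.
\end{equation*}

\smallskip
\noindent\underline{Step 1}. (The vorticity) For an edge $[a,b]$ of the lattice, $|\int_{[a,b]}w_\ell\cdot\tau\d\H^1|$ is the angle under which the edge is seen from $z_\ell$. A barycentre has distance at least $\e/(2\sqrt3)$ from the line through any edge, so this angle is at most $2\arctan\sqrt3=2\pi/3$. By~\eqref{eq:points}, all the points $z_\ell$ but at most one have distance at least $1/(3\lambda)$ from the edge, and for them the angle is at most $3\e\lambda$. The integral of $w\cdot\tau$ along the edge thus has modulus less than $\pi$, and therefore
\begin{equation}\label{eq:edge}
\alpha_{v_\e}(a,b)=\int_{[a,b]}w\cdot\tau\d\H^1,\qquad\tau=\frac{b-a}{\e}\,.
\end{equation}
The circulation of $w_\ell$ around a triangle is $2\pi$ if the triangle contains $z_\ell$, and zero otherwise. Hence $\mu_{v_\e}=\sum_\ell\sigma_\ell\delta_{z_\ell}$, and $\|\mu_{v_\e}-\mu\|_{\fl,\Omega}\le\sum_\ell|z_\ell-y_\ell|\to0$.

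\smallskip
\noindent\underline{Step 2}. (The energy) Let $\rho(x):=\min_\ell|x-z_\ell|$, so that $|w|\le C/\rho$ and $|\nabla w|\le C/\rho^2$. At most $C$ triangles meet $\{\rho<\e\}$, and each has $W\le9$. Any other triangle $T$ has no vorticity and satisfies $\max_T\rho\le2\min_T\rho$. By~\eqref{eq:edge}, the component of $g_{v_\e}(T)$ along an edge is the mean of the same component of $w$ over that edge. Therefore, at every point of $T$,
\begin{equation}\label{eq:far}
|g_{v_\e}(T)-w|\le\frac{C\e}{\rho^2}\,,\qquad|g_{v_\e}(T)|\le\frac C\rho\,,\qquad Q(v_\e,T)\le\frac{C\e^2}{\rho^2}\le C\,.
\end{equation}
Lemma~\ref{lem:triangle}(a), \eqref{eq:Q}, and~\eqref{eq:far} give
\begin{equation*}
W(u_\e,T)\le Q(v_\e,T)+C\,Q(v_\e,T)^{3/2}\le\int_T\Big(\sqrt3\,|w|^2+\frac{C\e}{\rho^3}\Big)\d x\,.
\end{equation*}
Since $\int_{\{\rho\ge\e\}}\e\rho^{-3}\d x\le C$, summing over the triangles yields
\begin{equation*}
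\e^{-2}E_\e(u_\e,\Omega)\le\sqrt3\int_{\Omega\cap\{\rho\ge\e\}}|w|^2\d x+C\,.
\end{equation*}
We expand the square and put $R:=\diam\Omega$. Each of the $n$ terms $|w_\ell|^2$ has integral at most $2\pi\log(R/\e)$. For $\ell\ne m$, a point $x$ closer to $z_\ell$ than to $z_m$ satisfies $|x-z_m|\ge\max\{|x-z_\ell|,1/(2\lambda)\}$. By symmetry in $\ell$ and $m$,
\begin{equation*}
\int_\Omega|w_\ell|\,|w_m|\d x\le4\pi\int_0^R\frac{\mathrm{d}s}{\max\{s,1/(2\lambda)\}}\le C\log\lambda\,.
\end{equation*}
Altogether,
\begin{equation*}
\e^{-2}E_\e(u_\e,\Omega)\le2\sqrt3\,\pi\,n\,\lambda+C\log\lambda\,,
\end{equation*}
which is the $\limsup$ inequality. Finally, by~\eqref{eq:far}, $Q(v_\e,T)\to0$ uniformly over the triangles at a fixed positive distance from $y_1,\dots,y_n$. Since $\chi$ is a continuous function of the three spins and equals $1$ where $Q=0$, we obtain $\chi(u_\e)\to1$ in $L^1(\Omega)$.\qed

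\end{document}
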